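\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\s{\mathfrak s}
\renewcommand\t{\mathfrak t}
\newcommand\so{\mathfrak{so}}
\newcommand\su{\mathfrak{su}}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\pt{\mathrm{pt}}
\newcommand\St{\mathrm{St}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ort}{O}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title[On homotopic homomorphisms]{On homotopic homomorphisms of compact connected Lie groups}
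\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 Mathematics Subject Classification.} Primary 55R37; Secondary 22E46, 17B20.}
\thanks{{\it Key words and phrases.} Classifying spaces, conjugacy of homomorphisms, linear equivalence}

\begin{document}
\begin{abstract}
Let $H,G$ be compact connected Lie groups. We study whether a
homomorphism $H\to G$ is determined up to conjugacy by the homotopy
class of the induced map $BH\to BG$. In general it is not. It is so
determined for all $H$ iff $G$ has no simple factors of types $D_n$
$(n\geqslant 7)$, $E_6,E_7,E_8$, and for all $G$ iff every simple
factor of $H$ has rank one.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $H,G$ be compact connected Lie groups with Lie algebras $\h,\g$.
Fix a maximal torus $T\subset H$ and put $N=N_H(T)$.

Two homomorphisms $\rho_1,\rho_2:H\to G$ are called {\it equivalent}
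if they are conjugate by an element of $G$. Denote by $\Rep(H,G)$ the
set of equivalence classes. We call $\rho_1,\rho_2$ {\it homotopic} if
the maps of classifying spaces $B\rho_1,B\rho_2:BH\to BG$ are
homotopic. Equivalent homomorphisms are homotopic, so there is a map
$$\beta_{H,G}:\Rep(H,G)\to [BH,BG].$$
The problem treated in this paper is whether $\beta_{H,G}$ is injective.

The problem can be stated without classifying spaces. Suppose that for
every principal $H$-bundle over a CW-complex the two $G$-bundles
associated with it by $\rho_1,\rho_2$ are isomorphic. Must
$\rho_1,\rho_2$ be equivalent?

The comparison of $\Rep(H,G)$ with $[BH,BG]$ is a basic problem in the
homotopy theory of Lie groups, see \cite{AM,JMO2,JMO3}. Dwyer and
Zabrodsky \cite{DZ} and Notbohm \cite{Notbohm} showed that the
analogous map is bijective when the source is $p$-toral, that is, an
extension of a finite $p$-group by a torus. For general finite sources
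it is not injective. Jackowski, McClure and Oliver \cite{JMO1} computed
$[BG,BG]$ for simple $G$. Their result shows that $\beta_{G,G}$ is
injective but not surjective. As far as we know, the injectivity of
$\beta_{H,G}$ for arbitrary connected $H,G$ has remained undecided.

Our approach comes from the work of Dynkin \cite{Dynkin} and Losev
\cite{Losev} on {\it linear equivalence}, which means equivalence in
every linear representation of $G$. By \cite[Proposition 5.2]{Losev},
this is the same as equivalence of the restrictions to $T$. Thus
$$\text{equivalent}\ \Longrightarrow\ \text{homotopic}\
\Longrightarrow\ \text{linearly equivalent}.$$
For simple $G$, Losev proved that the first and the last relations
differ exactly in types $D_n$ $(n\geqslant4)$, $E_6,E_7,E_8$. His
examples are obtained by twisting an embedding by an outer automorphism
that cannot be detected on $T$, and are carried to larger groups
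through Levi subgroups. We show that suitable twists of this kind
cannot be detected on $BH$ either.

\begin{Definition}
The group $G$ is a {\it rigid target} if $\beta_{H,G}$ is injective
for all compact connected $H$. The group $H$ is a {\it rigid source}
if $\beta_{H,G}$ is injective for all compact connected $G$.
\end{Definition}

Our main results describe both classes.

\begin{Theorem}\label{Thm:target}
The group $G$ is a rigid target iff $\g$ has no simple ideals of types
$D_n$ $(n\geqslant 7)$, $E_6,E_7,E_8$.
\end{Theorem}

\begin{Theorem}\label{Thm:source}
The group $H$ is a rigid source iff all simple ideals of $\h$ have
rank one.
\end{Theorem}

In particular, homotopy lies strictly between the two algebraic
relations. The negative part of Theorem \ref{Thm:target} is derived
from two examples.

\begin{Theorem}\label{Thm:examples}
In each of the following cases the embeddings $\rho$ and
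$\theta\circ\rho$ are homotopic but not equivalent.
\begin{enumerate}
\item $\rho:\SO_5\to\SO_{14}$ is the representation on traceless
symmetric matrices, and $\theta$ is conjugation by a reflection.
\item $\rho:G_2\to E_6$ is an embedding into the adjoint group such
that the Lie algebra of $G_2$ is irreducible on the $27$-dimensional
module, and $\theta$ is an outer automorphism.
\end{enumerate}
\end{Theorem}

All automorphisms of $\SO_5$ and $G_2$ are inner, so in both cases even
the images of the two embeddings are not conjugate. Nevertheless, no
characteristic class in any generalized cohomology theory separates the
embeddings.

Theorems \ref{Thm:target} and \ref{Thm:examples} are proved in Sections
\ref{S:general}--\ref{S:E}, and Theorem \ref{Thm:source} in Section
\ref{S:source}.

\section{Homotopic homomorphisms in the general case}\label{S:general}
We use the theorem of Dwyer--Zabrodsky and Notbohm \cite{DZ,Notbohm} in
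the following form.

\begin{Proposition}\label{Prop:DZN}
If $\rho_1,\rho_2:H\to G$ are homotopic, then their restrictions to any
$p$-toral subgroup of $H$ are $G$-conjugate. In particular, this holds
for the restrictions to $T$.
\end{Proposition}

Let $G_\C$ be the complexification of $G$. Given $\rho_1,\rho_2$, let
$H$ act on $G_\C$ by
\begin{equation}\label{eq:action}
h.g=\rho_1(h)\,g\,\rho_2(h)^{-1}.
\end{equation}
For a space $X$ with an action of $H$ put $X_{hH}=(EH\times X)/H$,
where $EH$ is a contractible free $H$-CW-complex.

\begin{Lemma}\label{Lem:twist}
\begin{enumerate}
\item If $\rho_1,\rho_2$ are $G_\C$-conjugate, then they are equivalent.
\item If there is an $H$-equivariant map $X\to G_\C$, then the
compositions of $X_{hH}\to BH$ with $B\rho_1$ and $B\rho_2$ are
homotopic. In particular, if there is such a map for $X=EH$, then
$\rho_1,\rho_2$ are homotopic.
\end{enumerate}
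\end{Lemma}
\begin{proof}
The polar decomposition gives a retraction $G_\C\to G$ commuting with
left and right translations by $G$. It takes a fixed point of
(\ref{eq:action}) to a fixed point, whence (1). In (2) it gives an
equivariant map $\varphi:X\to G$. The two compositions classify the
$G$-bundles $(EH\times X\times G)/H$, where $H$ acts on $G$ by left
translations through $\rho_1$ and $\rho_2$, respectively. The map
$(e,x,g)\mapsto(e,x,\varphi(x)g)$ induces an isomorphism of the second
bundle onto the first.
\end{proof}

Denote by $BG^\wedge_p$ the Bousfield--Kan $p$-completion of $BG$. A
map inducing an isomorphism in $\F_p$-homology induces a bijection on
homotopy classes of maps to $BG^\wedge_p$, see \cite{BK}. The next
lemma is standard, compare \cite[\S3]{JMO1}.

\begin{Lemma}\label{Lem:primes}
Two maps $BH\to BG$ that become homotopic in $BG^\wedge_p$ for every
prime $p$ are homotopic.
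\end{Lemma}
\begin{proof}
The space $BG$ is simply connected and of finite type. Hence it is the
homotopy pullback of
$BG_\Q\to\widehat B_\Q\leftarrow\widehat B$, where
$\widehat B=\prod_pBG^\wedge_p$ and the subscript denotes
rationalization (\cite{BK}, ch.~VI, \S8). Both $BG_\Q$ and
$\widehat B_\Q$ are products of rational Eilenberg--MacLane spaces of
even degrees. The two maps agree in $p$-adic cohomology, hence in
rational cohomology, so they are homotopic in $BG_\Q$. Since the
rational cohomology of $BH$ vanishes in odd degrees, all components of
the space of maps $BH\to\widehat B_\Q$ are simply connected. Therefore
the homotopies in $BG_\Q$ and in $\widehat B$ can be glued.
\end{proof}

The second part of the following proposition adapts the Levi subalgebra
argument of \cite[\S9]{Losev}.

\begin{Proposition}\label{Prop:reduction}
\begin{enumerate}
\item The property of being a rigid target depends only on $\g$. It
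holds for $\g$ iff it holds for all simple ideals of $\g$.
\item Let $S\subset G$ be a torus and $G_1$ the commutator subgroup of
$Z_G(S)$. If $G$ is a rigid target, then so is $G_1$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) Let $\pi:G\to G'$ be a finite covering with kernel $C$, and let
$\rho_1,\rho_2:H\to G$ be homomorphisms. As $H$ is connected, they are
equivalent iff $\pi\rho_1,\pi\rho_2$ are. The same is true for
homotopy. Indeed, $BG$ is the homotopy fiber of a map $BG'\to K(C,2)$,
so the nonempty fibers of $[BH,BG]\to[BH,BG']$ are orbits of
$H^1(BH;C)=0$.

Thus $G$ is rigid if $G'$ is. Conversely, take two homotopic
nonequivalent homomorphisms $H\to G'$. They keep both properties when
$H$ is replaced by a finite connected cover, and on a suitable cover
both lift to $G$. So $G'$ is rigid if $G$ is.

Now $G$ finitely covers a product of a torus and simple adjoint groups.
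A product is rigid iff its factors are, and a torus is rigid by
Proposition \ref{Prop:DZN}.

(2) Let $\rho_1,\rho_2:H\to G_1$ be homotopic. Then so are the
homomorphisms $H\times S\to G$, $(h,s)\mapsto\rho_i(h)s$. Hence these
are conjugate by some $g\in G$, and necessarily $g\in Z_G(S)$. The
group $Z_G(S)$ is connected, so it is the product of $G_1$ and its
center. Therefore $g$ can be taken in $G_1$.
\end{proof}

So in the proof of Theorem \ref{Thm:target} it suffices to consider one
group for each simple Lie algebra $\g$.

\section{Cases $\g=\su_n,\mathfrak{sp}_n,\so_{2n+1},G_2,F_4$}\label{S:easy}
Let $G$ be of one of these types. By Proposition 5.2 and Theorem 6.1 of
\cite{Losev}, two homomorphisms from a connected complex reductive
group to $G_\C$ are conjugate as soon as their restrictions to a
maximal torus are conjugate. For the classical types this goes back to
\cite{Dynkin}. Together with Proposition \ref{Prop:DZN} and Lemma
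\ref{Lem:twist}(1), this shows that $G$ is a rigid target.

\section{Case $\g=\so_{2n}$, $n=4,5,6$}\label{S:small}
Let $V$ be a Euclidean space of dimension $2n$ and $G=\SO(V)$. Fix a
reflection $s\in\Ort(V)$ and put $\theta(g)=sgs^{-1}$. The following
observation underlies Dynkin's examples, see
\cite[Proposition 8.1]{Losev}. It holds for all $n$.

\begin{Lemma}\label{Lem:odd}
Let $P$ be a compact group and $\rho:P\to\SO(V)$ a homomorphism. Then
$\rho$ and $\theta\rho$ are $\SO(V)$-conjugate iff $V$ has a
$P$-submodule of odd dimension.
\end{Lemma}
\begin{proof}
They are conjugate iff $\rho(P)$ commutes with an orthogonal operator
of determinant $-1$. The $(-1)$-eigenspace of such an operator is a
submodule of odd dimension. Conversely, given such a submodule, take
the operator equal to $-1$ on it and to $1$ on its orthogonal
complement.
\end{proof}

\begin{Proposition}
If $n\leqslant6$, then $\SO(V)$ is a rigid target.
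\end{Proposition}
\begin{proof}
Suppose that $\rho,\rho':H\to\SO(V)$ are homotopic and not equivalent.
By Proposition \ref{Prop:DZN} they have the same character, so they are
$\Ort(V)$-conjugate. Hence we may take $\rho'=\theta\rho$. By Lemma
\ref{Lem:odd}, all irreducible summands of the real $H$-module $V$ have
even dimension, while every $p$-toral subgroup of $H$ has a submodule
of odd dimension. For the subgroup $T$ this gives $V^T\neq0$.

Let $V_0$ be an irreducible summand with $V_0^T\ne0$. The center of $H$
acts trivially on $V_0$. Here are the dimensions, up to $12$, of the
nontrivial irreducible complex modules with a zero weight over simple
Lie algebras:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$A_1$&$A_2$&$B_2$&$G_2$&$B_3$&$B_4$&$B_5$\\\hline
$3,5,7,9,11$&$8,10,10$&$5,10$&$7$&$7$&$9$&$11$\\\hline
\end{tabular}
\end{center}
The only tensor product of such modules in this range has dimension
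$3\cdot3$. All these modules have real forms, except for the two
$10$-dimensional modules of $A_2$, which have real dimension $20$.
Since $\dim V_0$ is even, $V_0$ is the adjoint module of an ideal
$\h_1\subset\h$ of type $A_2$ or $B_2$.

There is room in $V$ for only one such summand. Thus $V^T$ is a Cartan
subalgebra of $\h_1$. Let $P\subset N$ be the preimage of the cyclic
group generated by a Coxeter element of the Weyl group of $\h_1$. This
element rotates the plane $V^T$ through $2\pi/3$ or $\pi/2$, and $P$ is
$3$-toral or $2$-toral, respectively. Let $V'\subset V$ be a
$P$-submodule of odd dimension. Nontrivial irreducible real $T$-modules
have dimension $2$, so $V'\cap V^T$ has odd dimension. It is then a
$P$-stable line in $V^T$, which is impossible.
\end{proof}

\section{Case $\g=\so_{2n}$, $n\geqslant7$}\label{S:large}
We keep the notation $V,s,\theta$ and allow any $n\geqslant2$. Let
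$S(V)$ be the unit sphere of $V$.

\begin{Proposition}\label{Prop:sphere}
Let $\rho:H\to\SO(V)$ be a homomorphism with $V^N\ne0$. Then there is
an $H$-equivariant map $EH\to S(V)$, and $\rho,\theta\rho$ are
homotopic.
\end{Proposition}

The proof uses an equivariant self-map of degree zero. Such maps were
constructed by Conner and Montgomery \cite{CM} and by W.-C.~and
W.-Y.~Hsiang \cite{HH} to obtain actions on Euclidean spaces without
fixed points. For finite groups they are used to kill obstructions in
\cite{AK}. We prove the version that we need.

\begin{Lemma}\label{Lem:degree}
If $V^N\neq0$, then there is an $H$-equivariant map $f:S(V)\to S(V)$ of
degree zero.
\end{Lemma}
\begin{proof}
Let $x_0\in S(V)^N$. Denote its orbit by $O$ and its stabilizer by $K$.
If $T$ fixes $hx_0$, then $h^{-1}Th$ is a maximal torus of $K$, whence
$h\in NK=K$. So $O^T=\{x_0\}$ and $\chi(O)=\chi(O^T)=1$. In particular,
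$O\ne S(V)$.

Choose $\varepsilon\in(0,1)$ such that the $2\varepsilon$-neighborhood
of $O$ is tubular. Its points have the form
$x=(\cos r)\,y+(\sin r)\,\nu$, where $y\in O$, $\nu$ is a unit normal
to $O$ in $S(V)$ at $y$, and $r$ is the distance from $x$ to $O$. For
$r\leqslant\varepsilon$ put
$$f(x)=(\cos\psi(r))\,y+(\sin\psi(r))\,\nu,\qquad
\psi(r)=r+\pi(1-r/\varepsilon).$$
On the set $M$ of points at distance at least $\varepsilon$ from $O$
put $f(x)=x$. Since $\psi(0)=\pi$ and $\psi(\varepsilon)=\varepsilon$,
the map $f$ is well defined and continuous. It is clearly equivariant.

A point outside $M$ is moved along a great circle through an angle in
$(0,\pi]$. So the fixed point set of $f$ is $M$. If $r$ is slightly
less than $\varepsilon$, then $\varepsilon<\psi(r)<2\varepsilon$. Hence
$f$ retracts a neighborhood of $M$ onto $M$. By the commutativity of
the fixed point index, the index of $f$ equals that of $\mathrm{id}_M$.
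As $\dim S(V)$ is odd, the Lefschetz--Hopf theorem gives
$1-\deg f=\chi(M)$.

Finally, $M$ and the closed $\varepsilon$-neighborhood of $O$ are
compact manifolds of odd dimension with the same boundary. Therefore
$\chi(M)=\frac12\chi(\partial M)=\chi(O)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:sphere}]
Let $S_\infty$ be the homotopy limit of the tower
$$S(V)\xleftarrow{\ f\ }S(V)\xleftarrow{\ f\ }S(V)\longleftarrow\cdots.$$
Its points are sequences $(x_i,\gamma_i)_{i\geqslant0}$, where
$\gamma_i$ is a path from $x_i$ to $f(x_{i+1})$. The group $H$ acts on
$S_\infty$, and the projection to the first sphere is equivariant. The
sphere is simply connected and $f$ is null-homotopic. So $\lim$ and
$\lim^1$ vanish for all the towers of homotopy groups. By the Milnor
exact sequence (\cite{BK}, ch.~IX, \S3), $S_\infty$ is weakly
contractible. Since $EH$ consists of free cells, there is an
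equivariant map $EH\to S_\infty$, and hence one to $S(V)$.

For $x\in S(V)$ let $s_x$ be the reflection in $x^\perp$. We have
$$s_{hx}s^{-1}=\rho(h)\,(s_xs^{-1})\,\theta(\rho(h))^{-1}.$$
So $x\mapsto s_xs^{-1}$ is an equivariant map $S(V)\to G$ for the
action (\ref{eq:action}) defined by $\rho,\theta\rho$. Now apply Lemma
\ref{Lem:twist}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:examples}(1)]
The module of traceless symmetric $5\times5$ matrices is irreducible of
dimension $14$. By Lemma \ref{Lem:odd}, $\rho$ and $\theta\rho$ are not
equivalent. For the standard torus $T$ the group $N$ preserves the last
coordinate axis $(\R^5)^T$, so it fixes $\mathrm{diag}(1,1,1,1,-4)$. By
Proposition \ref{Prop:sphere}, $\rho$ and $\theta\rho$ are homotopic.
\end{proof}

For $n\geqslant7$ the subgroup $\SO_{14}\times(\SO_2)^{n-7}$ is the
centralizer of a torus in $\SO_{2n}$. By Proposition
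\ref{Prop:reduction}, $\SO_{2n}$ is not a rigid target.

\section{Case $\g=E_l$, $l=6,7,8$}\label{S:E}
The diagrams $E_7,E_8$ contain the diagram $E_6$. In view of
Proposition \ref{Prop:reduction}, the proof of Theorem \ref{Thm:target}
will be complete once we prove Theorem \ref{Thm:examples}(2).

Let $G$ be the compact adjoint group of type $E_6$ and $U$ a
$27$-dimensional irreducible $\g_\C$-module. We recall some facts about
the invariant cubic form $\delta$ on $U$, the determinant of the Albert
algebra (see, for example, \cite{SV}).
\begin{itemize}
\item The set $Y=\{[v]\in\PP(U)\mid\delta(v)\ne0\}$ is a single
$G_\C$-orbit. The stabilizer of a suitable point is the subgroup $F_4$
fixed by an outer involution $\theta$ preserving $G$.
\item If $v\neq0$ and $\delta(v)=0$, then either $v$ or the
differential $d_v\delta\in U^*$ is a highest vector for some Borel
subgroup.
\item Under the stabilizer of the line spanned by a highest vector of
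$U$ or $U^*$, the module $U$ has composition factors of dimensions
$1,10,16$.
\end{itemize}
Any two outer automorphisms of $G$ differ by an inner one, so we may
work with this $\theta$.

Let $H=G_2\subset\SO_7$. By \cite{Dynkin}, there is an embedding
$\rho:H\to G$ for which $U$ is irreducible, and for such an embedding
$\g_\C/\h_\C$ is an irreducible module of dimension $64$. The group $H$
is simply connected, so it acts on $U$. We identify the $H$-module $U$
with the space of traceless symmetric complex $7\times7$ matrices.

\begin{Lemma}\label{Lem:noneq}
The embeddings $\rho$ and $\theta\rho$ are not equivalent.
\end{Lemma}
\begin{proof}
Otherwise some outer automorphism of $\g$ is the identity on $\h$. By
Schur's lemma it acts on $\h^\perp$ by a real scalar, which must be
$-1$. But the fixed subalgebra of an outer involution of $E_6$ has type
$F_4$ or $C_4$.
\end{proof}

We call a space $X$ with an action of $H$ {\it $p$-admissible} if the
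two maps $X_{hH}\to BG^\wedge_p$ induced by $\rho$ and $\theta\rho$ are
homotopic. By Lemma \ref{Lem:primes}, we have to show that a point is
$p$-admissible for all $p$. We shall use three rules.
\begin{itemize}
\item[(a)] The space $Y$ is $p$-admissible. This follows from Lemma
\ref{Lem:twist}(2) applied to the map $gF_4\mapsto g\,\theta(g)^{-1}$.
\item[(b)] If $X\to X'$ is an equivariant map and $X'$ is
$p$-admissible, then so is $X$.
\item[(c)] If an equivariant map $X\to X'$ induces an $\F_p$-homology
isomorphism $X_{hH}\to X'_{hH}$ and $X$ is $p$-admissible, then so is
$X'$.
\end{itemize}

Next we recall the elementary abelian $2$-subgroups of $H$, see
\cite{Griess}. Each of them is conjugate to a subgroup of one group
$E\cong(\Z/2)^3$. The $E$-module $\R^7$ is the sum of the seven
nontrivial characters, and
$$L:=N_H(E)/E=\operatorname{Aut}(E)\cong\GL_3(\F_2).$$
If $A$ is an elementary abelian $2$-subgroup of rank $1$, then
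$(\R^7)^A$ has dimension $3$, and its stabilizer $K_A\subset H$ is
$\SO_4$. If $A$ has rank $2$, then $(\R^7)^A$ is a line. Its stabilizer
$K_A$ is the extension of $\SU_3$ by complex conjugation, and
$H/K_A=\R\PP^6$. In both cases let $v_A\in U$ be the traceless part of
the orthogonal projection onto $(\R^7)^A$. This vector is fixed by
$K_A\supset N_H(A)$.

\begin{Lemma}\label{Lem:nonsing}
In both cases $\delta(v_A)\ne0$.
\end{Lemma}
\begin{proof}
If $\delta(v_A)=0$, then $K_A$ fixes a highest vector of $U$ or $U^*$.
As $K_A$ is compact, $U$ is then a direct sum of $K_A$-submodules of
dimensions $1,10,16$.

Denote irreducible modules by their dimensions. For
$\so_4=\su_2\oplus\su_2$ we have $\C^7=(3,1)+(2,2)$, and hence
$$U=(1,1)+(2,2)+(5,1)+(4,2)+(3,3).$$
For $\SU_3$ we have $\C^7=1+3+\bar3$, and hence
$$U=1+(3+\bar3)+8+(6+\bar6),$$
where the bracketed sums are irreducible under $K_A$. So, apart from
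one line, the irreducible $K_A$-summands of $U$ have dimensions
$4,5,8,9$ in the first case and $6,8,12$ in the second. No subset of
either list has sum $10$.
\end{proof}

\begin{Proposition}\label{Prop:oddp}
A point is $p$-admissible for odd $p$.
\end{Proposition}
\begin{proof}
For $A$ of rank $2$ the point $[v_A]\in Y$ defines an equivariant map
$\R\PP^6\to Y$. The space $\R\PP^6$ is $\F_p$-acyclic, so (a), (b), (c)
apply.
\end{proof}

For $p=2$ we need the decomposition theorem of Jackowski and McClure
\cite{JM}. Let $\mathcal A$ be the category whose objects are the
nontrivial elementary abelian $2$-subgroups of $H$ and whose morphisms
are the homomorphisms induced by conjugation in $H$. Identify
$H/Z_H(A)$ with the space of homomorphisms $A\to H$ conjugate to the
inclusion, and put
$$\mathcal Z=\operatorname*{hocolim}_{A\in\mathcal A^{op}}H/Z_H(A).$$
The theorem says that $\mathcal Z_{hH}\to BH$ is an $\F_2$-homology
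isomorphism. The use of the Steinberg module in the next proof is
modeled on \cite{DW,Oliver}.

\begin{Proposition}\label{Prop:two}
A point is $2$-admissible.
\end{Proposition}
\begin{proof}
{\it Step 1.} Let $X$ be the geometric realization of the poset of
nontrivial elementary abelian $2$-subgroups of $H$, topologized as the
disjoint union of its three conjugacy classes. A simplex of
$\mathcal Z$ is a chain of monomorphisms $A_0\to\dots\to A_k\to H$.
Passing to the images in $H$ gives an equivariant map
$\mathcal Z\to X$.

Let $X_0\subset X$ be the part spanned by the subgroups of ranks $1$
and $2$. Let $\Delta\subset X_0$ be the finite graph spanned by those
of them that lie in $E$. It is the Tits building of $L$. For an
$L$-equivariant map $\Delta\to Q$ denote by $X(Q)$ the double mapping
cylinder of
$$X_0\longleftarrow H\times_{N_H(E)}\Delta\longrightarrow
H\times_{N_H(E)}Q.$$
All subgroups of rank $3$ are conjugate to $E$, so $X=X(\pt)$. If a map
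$Q\to Q'$, equivariant and compatible with the maps from $\Delta$, is
an $\F_2$-homology isomorphism, then so is
$X(Q)_{hH}\to X(Q')_{hH}$. This follows from the Serre spectral
sequence and the Mayer--Vietoris sequence.

{\it Step 2.} We construct an equivariant map $u:X_0\to Y$. On vertices
put $u(A)=[v_A]$, which lies in $Y$ by Lemma \ref{Lem:nonsing}. The
group $H$ is transitive on the edges $A_1\subset A_2$. Fix one edge.
Its stabilizer fixes every point of the complex projective line through
$[v_{A_1}]$ and $[v_{A_2}]$. The form $\delta$ has at most three zeros
on this line. Map the edge to a path in the line that joins the two
points and avoids these zeros, and extend by equivariance.

If $A\subset E$, then $v_A\in U^E$. Therefore $u$ maps $\Delta$ to
$$F=Y\cap\PP(U^E).$$
Together with the inclusion $F\subset Y$, the map $u$ defines an
equivariant map $X(F)\to Y$.

{\it Step 3.} In a basis of eigenvectors of $E$, the space $U^E$
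consists of the traceless diagonal matrices. The group $L$ permutes the
seven diagonal entries doubly transitively. So $U^E$ is an irreducible
$L$-module of dimension $6$. The restriction of $\delta$ to $U^E$ is
nonzero by Lemma \ref{Lem:nonsing}. It is irreducible, since otherwise
its linear factors would span a nonzero submodule of $(U^E)^*$ of
dimension at most $3$. Thus $F$ is the complement of an irreducible
cubic hypersurface in $\C\PP^5$. Hence $F$ is connected and
$H_1(F;\Z)=\Z/3$ (\cite{Dimca}, ch.~4, \S1).

Replace $F$ by the realization of its singular complex. The map from
$\Delta$ lifts equivariantly, because $\Delta$ is the realization of a
simplicial $L$-set. Let $F\to\widehat F$ be the Bousfield--Kan
$2$-completion. It is $L$-equivariant by functoriality. Since
$H_1(F;\F_2)=0$, this map is an $\F_2$-homology isomorphism, and
$\widehat F$ is simply connected and $2$-complete (\cite{BK}, ch.~VII,
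3.2). In particular, the groups $\pi_j(\widehat F)$ are
$\Z_{(2)}$-modules.

{\it Step 4.} Let $J$ be the join of $\Delta$ and $EL$. It is
contractible and is obtained from $\Delta$ by attaching free $L$-cells.
We claim that the map $\Delta\to\widehat F$ extends equivariantly to
$J$.

The homology of the pair $(J,\Delta)$ is concentrated in degree $2$,
where it is the Steinberg module $\St=H_1(\Delta;\Z)$. So the
obstructions lie in the groups
$$H^{j+1}_L\bigl(J,\Delta;\pi_j(\widehat F)\bigr)\cong
H^{j-1}\bigl(L;\Hom(\St,\pi_j(\widehat F))\bigr),\qquad j\geqslant2.$$
The coefficients are $\Z_{(2)}$-modules, so restriction to a Sylow
$2$-subgroup of $L$ is injective on these groups. By the Solomon--Tits
theorem \cite{Solomon}, $\St$ is free over the group ring of that
subgroup. As $j-1>0$, all the groups vanish, and the claim follows.

{\it Step 5.} We have obtained equivariant maps
$$Y\leftarrow X(F)\rightarrow X(\widehat F)\leftarrow X(J)
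\rightarrow X\leftarrow\mathcal Z\rightarrow\pt.$$
Each arrow pointing to the right induces an $\F_2$-homology isomorphism
after applying $(\cdot)_{hH}$. For the first two this follows from Step
1, and for the last one it is the theorem of Jackowski and McClure.
Start with (a) and apply (b) and (c) alternately.
\end{proof}

Lemma \ref{Lem:primes} and Propositions \ref{Prop:oddp}, \ref{Prop:two}
show that $\rho$ and $\theta\rho$ are homotopic. With Lemma
\ref{Lem:noneq}, this proves Theorem \ref{Thm:examples}(2), and hence
Theorem \ref{Thm:target}.

\section{Rigid sources}\label{S:source}
\begin{Lemma}\label{Lem:module}
Let $H$ be a simple adjoint group of rank at least $2$. Then there is
an irreducible real $H$-module $V$ of even dimension with $V^N\ne0$.
\end{Lemma}
\begin{proof}
It suffices to find an irreducible complex module of even dimension
with a nonzero $N$-fixed vector. We then take its real form if there is
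one, and the underlying real module otherwise.

In type $A_2$ take the $28$-dimensional module $S^6\C^3$ and the vector
$(x_1x_2x_3)^2$.

In the other types let $\mu$ be the dominant short root (the highest
root if all roots have the same length). Write $V(\lambda)$ for the
irreducible module with highest weight $\lambda$. We first show that
$V(2k\mu)^N\neq0$ for all $k\geqslant1$.

The module $V(\mu)$ is self-dual and $\mu$ lies in the root lattice, so
$V(\mu)$ has an invariant nondegenerate symmetric form. Put
$q(v)=(v^0,v^0)$, where $v^0$ is the zero weight component of $v$. This
quadratic form is $N$-invariant. Let $v_\mu$ be a highest vector and
$y\in\h_\C$ a root vector of weight $-\mu$. As
$\langle\mu,\mu^\vee\rangle=2$, the vector $y^2v_\mu$ spans the weight
space of weight $-\mu$. For $w=\exp(y)v_\mu$ we get
$$q(w)=(yv_\mu,yv_\mu)=-(v_\mu,y^2v_\mu)\ne0.$$
Thus $q^k$ defines an $N$-invariant linear function on $S^{2k}V(\mu)$
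that is nonzero at $w^{2k}\in V(2k\mu)$. Since $N$ is compact,
$V(2k\mu)^N\ne0$.

It remains to choose $k$. In type $A_n$, $n\geqslant3$, the weight
$\mu$ is the sum of the first and the last fundamental weights. Outside
type $A$ it is fundamental. So there are adjacent simple roots
$\alpha,\alpha'$ with $\langle\mu,\alpha^\vee\rangle=1$ and
$\langle\mu,\alpha'^\vee\rangle=0$. By Weyl's formula,
$d(k)=\dim V(2k\mu)$ is a polynomial in $k$ with rational coefficients,
and the coroot $\alpha^\vee+\alpha'^\vee$ contributes the factor $k+1$.
Choose a positive integer $m$ such that $md$ has integer coefficients.
Then
$$m\,d(2m-1)\equiv m\,d(-1)=0\pmod{2m},$$
so $d(2m-1)$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:source}]
Suppose that $\h$ has a simple ideal of rank at least $2$. Then $H$
maps onto the corresponding adjoint group $H_1$. Let
$\rho:H_1\to\SO(V)$ be given by Lemma \ref{Lem:module}. By Proposition
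\ref{Prop:sphere} and Lemma \ref{Lem:odd}, $\rho$ and $\theta\rho$ are
homotopic and not equivalent. The same holds for their compositions
with $H\to H_1$.

Now suppose that all simple ideals $\s_1,\dots,\s_k$ of $\h_\C$ are
isomorphic to $\mathfrak{sl}_2$. Here we follow
\cite[Lemma 10.1]{Losev}. Let $\rho_1,\rho_2:H\to G$ be homotopic, and
use the same letters for their complexified differentials. By
Proposition \ref{Prop:DZN} we may assume that they agree on the
complexified Lie algebra $\t_\C$ of $T$.

Assume that they also agree on $\s_1,\dots,\s_{j-1}$. Let $\alpha_j$ be
a root of $\s_j$, so that $\t_\C=\ker\alpha_j\oplus\C\alpha_j^\vee$.
Let $C\subset G_\C$ be the centralizer of the common image of
$\s_1+\dots+\s_{j-1}+\ker\alpha_j$. It is a reductive group. The
restrictions of $\rho_1,\rho_2$ to $\s_j$ take values in its Lie
algebra and agree on $\alpha_j^\vee$. By the conjugacy theorem for
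$\mathfrak{sl}_2$-triples (\cite{Bourbaki}, ch.~8, \S11), these
restrictions are conjugate by an element of $C$, which necessarily
fixes $\rho_1(\alpha_j^\vee)$. After this conjugation $\rho_1,\rho_2$
agree on $\t_\C$ and on $\s_1,\dots,\s_j$.

By induction, $\rho_1,\rho_2$ are $G_\C$-conjugate. By Lemma
\ref{Lem:twist}(1) they are equivalent.
\end{proof}

\end{document}
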